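\documentclass[aps,tightenlines,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Bounds on the critical end point of the Polyakov linear sigma model with three quark flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of the three-flavor Polyakov linear sigma model is studied analytically in the mean field approximation, with the Dirac sea included. The results hold on an explicit domain of couplings, which contains the physical point for every sigma mass up to about $0.9$ GeV. Without the Polyakov loop there is neither a first-order transition nor a critical end point (CEP) for $\mu/T\le\nu_*\simeq2.944$, where $\nu_*$ is the root of a digamma equation. For any fixed Polyakov loop $0\le\phi=\phi^*\le1$ the same is true for $\mu_B/T\le\nu_*$. Both constants are optimal. The first improves the bound $\mu/T>1.91$ known for the two-flavor tricritical point. For a self-consistent loop we obtain a necessary condition for a CEP which contains no mesonic coupling and no deconfinement scale, but we do not reduce it to a bound on $\mu/T$ alone. We also show, for any Polyakov-loop potential, that the light condensate is below $5\%$ of its vacuum value once the strange condensate has fallen to one half.
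\end{abstract}

\maketitle

\section{Introduction}

At high temperature or density, quantum chromodynamics (QCD) turns hadronic matter into a plasma in which chiral symmetry is approximately restored. The change is a crossover at vanishing baryon chemical potential $\mu_B$ \cite{Aoki}. It may become a first-order transition beyond a critical end point (CEP), and locating this point is a central goal of heavy ion physics. Functional QCD places it near $(T,\mu_B)=(107,635)$ MeV \cite{Fu}; see Ref.~\cite{Fischer} for a recent review.

The Polyakov linear sigma model (PLSM) describes the chiral and the deconfinement transition together \cite{Fukushima,Ratti,SPW}. Mao, Jin and Huang \cite{Mao} solved its three-flavor version numerically for $m_\sigma=600$ MeV, leaving out the Dirac sea. They found separate transitions for the light quarks, the strange quark and the Polyakov loop. In terms of $\mu=\mu_B/3$, their CEP lies at $(T,\mu)=(188,139.5)$ MeV, and at $(92.5,216)$ MeV when the loop is removed.

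Later work showed that such numbers depend strongly on the setup. The Dirac sea changes the order of the transition in the chiral limit \cite{Skokov}. It moves the CEP to high density or, depending on $m_\sigma$, removes it \cite{Gupta,Chatterjee,SW12}. On-shell parameter fixing shifts the CEP again \cite{Kumari}, and a recent study of an extended PLSM concludes that its absolute position is not a reliable prediction \cite{Tawfik}. These results are numerical, and each refers to particular couplings.

The closest analytic result is due to Jakov\'ac, Patk\'os, Sz\'ep and Sz\'epfalusy \cite{Jakovac}. For two massless flavors without the Polyakov loop, they observed that the sixth-order Landau coefficient is positive only for $\mu/T>1.91$, which restricts the tricritical point. The loop was added to their large-$N$ treatment numerically in Ref.~\cite{Marko}. A constraint of a different kind, which ties the CEP to the pion condensed region of the phase-quenched theory, is given in Ref.~\cite{Hidaka}.

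In this paper we build on the observation of Ref.~\cite{Jakovac} that the sixth-order term does not depend on the mesonic couplings. We replace the Landau expansion by an exact identity between the state in the medium and the vacuum. This identity holds at any quark mass and controls the strange quark and the axial anomaly. Because it also uses the existence of the vacuum, it raises $1.91$ to the optimal value $2.944$.

The paper is arranged as follows. Section II specifies the model and the domain of couplings. In Sec.~III we derive a lower bound on the curvature of the mean field potential. Section IV applies it to the phase diagram, and Sec.~V gives a summary and the limitations.

\section{The Model}

The Lagrangian is that of Ref.~\cite{Mao},
\bea
\mathcal L&=&\bar q\,[i\gamma^\mu D_\mu-gT_a(\sigma_a+i\gamma_5\pi_a)]\,q
+\mathrm{Tr}(\partial_\mu\Phi^\dag\partial^\mu\Phi-m^2\Phi^\dag\Phi)
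-\lambda_1[\mathrm{Tr}\,\Phi^\dag\Phi]^2-\lambda_2\mathrm{Tr}(\Phi^\dag\Phi)^2\nonumber\\
&&+\,c\,[\mathrm{Det}\,\Phi+\mathrm{Det}\,\Phi^\dag]+\mathrm{Tr}[H(\Phi+\Phi^\dag)]-\mathcal U(\phi,\phi^*,T).
\eea
Here $\Phi=T_a(\sigma_a+i\pi_a)$, and $D_\mu$ contains a constant temporal gauge field with traced Polyakov loops $\phi$ and $\phi^*$. For the light and strange condensates $\sigma_x$ and $\sigma_y$, and with $\tilde c=c/(2\sqrt2)$, the mesonic potential is
\be\label{U}
U=\frac{m^2}{2}(\sigma_x^2+\sigma_y^2)+\frac{\lambda_1}{4}(\sigma_x^2+\sigma_y^2)^2
+\frac{\lambda_2}{8}(\sigma_x^4+2\sigma_y^4)-\tilde c\,\sigma_x^2\sigma_y-h_x\sigma_x-h_y\sigma_y .
\ee
The constituent masses are $m_q=g\sigma_x/2$ and $m_s=g\sigma_y/\sqrt2$. Vacuum values of condensates and masses carry a subscript $0$. The loops $\phi$ and $\phi^*$ are independent nonnegative variables, and $\mathcal U$ is left arbitrary until Sec.~\ref{sec:loop}.

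We take $h_x,h_y>0$ and $c\ge0$, and assume that the model has a vacuum with
\be\label{domain}
\lambda_1\sigma_{y0}\le\tilde c,\qquad
\tilde c\,\sigma_{x0}^2\le3h_y,\qquad
32\,\tilde c^{\,3}\sigma_{y0}\sigma_{x0}^5<27\,h_x\,(h_y+\tilde c\,\sigma_{x0}^2)^2 .
\ee
Nothing else is required of $m^2$, $\lambda_2$, $g$ or the renormalization scale. Some condition on the anomaly is unavoidable, since near the three-flavor chiral limit it drives a first-order mean field transition already at $\mu=0$ \cite{PW}.

By the physical point we mean the values \cite{SW09,Mao}
\bea\label{phys}
&&\sigma_{x0}=92.4~\mathrm{MeV},\qquad\sigma_{y0}=94.47~\mathrm{MeV},\qquad c=4807.84~\mathrm{MeV},\nonumber\\
&&h_x=(120.73~\mathrm{MeV})^3,\qquad h_y=(336.41~\mathrm{MeV})^3,\qquad g=6.5 .
\eea
The first five are fixed by the decay constants and the pseudoscalar curvature masses. The Dirac sea term is $U(3)\times U(3)$ invariant and does not alter them. They give $\tilde c\,\sigma_{x0}^2/h_y=0.38$, and the two sides of the last inequality in Eq.~(\ref{domain}) are $1.00\times10^{23}$ and $1.31\times10^{23}$ MeV$^9$. The first inequality reads $\lambda_1\le17.99$. At fixed condensates $m_\sigma$ increases with $\lambda_1$ and reaches about $0.9$ GeV at this value, so all smaller sigma masses are covered.

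\section{Mean field approximation}

We use the squared masses $x_f=m_f^2$, $f=q,s$, as variables, and set $N_q=2$, $N_s=1$ and $\kappa=3/(4\pi^2)$. For $T>0$ and a common chemical potential $\mu\ge0$, the thermodynamic potential is
\bea
\Omega&=&U+\mathcal U+\sum_fN_f\,[\Omega_{\rm sea}(x_f)+\Omega_T(x_f)],\\
\Omega_{\rm sea}(x)&=&-\frac\kappa4\,x^2\ln\frac{x}{\Lambda^2},\qquad
\Omega_T(x)=-\frac{T}{\pi^2}\int_0^\infty dp\,p^2\ln(D_+D_-),
\eea
where $E=\sqrt{p^2+x}$, $y_\pm=e^{-(E\mp\mu)/T}$ and
\be
D_+=1+3\phi y_++3\phi^*y_+^2+y_+^3,\qquad D_-=1+3\phi^*y_-+3\phi y_-^2+y_-^3 .
\ee
The model without the loop corresponds to $\phi=\phi^*=1$. The renormalized sea term \cite{Skokov} makes $\Omega$ unbounded at large fields. Throughout, a \emph{state} therefore means a solution of $\partial\Omega/\partial x_q=\partial\Omega/\partial x_s=0$ in the physical range $0<m_f<m_{f0}$.

We define $F=\Omega_T'/\kappa$, $J=-F'$ and $G=-(\Omega_{\rm sea}+\Omega_T)'''/\kappa$, so that
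\be\label{FJG}
F(x)=\frac{2T}{3}\int_0^\infty dp\,\ln(D_+D_-)>0,\qquad J(x)>0,\qquad G(x)=\frac1{2x}-F''(x).
\ee
Up to a negative factor, $G(0)$ is the Landau coefficient of Ref.~\cite{Jakovac}. For $x<x_0$, Taylor's formula gives two forms of one function,
\bea
B(x,x_0)&=&F(x)-(x_0-x)J(x)+\frac12\Big[x_0\ln\frac{x_0}{x}-x_0+x\Big]\nonumber\\
&=&F(x_0)+\int_x^{x_0}dx'\,(x_0-x')\,G(x').\label{B}
\eea
Minimizing $B/(x_0-x)$ over $x_0$ in the first form, we find
\be\label{M}
M(x)\equiv\min_{x_0>x}\frac{B(x,x_0)}{x_0-x}=J_c-J(x),\qquad x\,(e^{2J_c}-1-2J_c)=2F(x),\quad J_c>0 .
\ee
The number $M$ depends only on $x/T^2$, $\mu/T$, $\phi$ and $\phi^*$. We now show that it bounds the chiral Hessian $\mathcal H_{ff'}=\partial^2\Omega/\partial x_f\partial x_{f'}$ from below.

In the new variables,
\be
U=Q(x_q,x_s)-h_qm_q-h_sm_s-\gamma\,x_qm_s,\qquad
h_q=\frac{2h_x}{g},\quad h_s=\frac{\sqrt2h_y}{g},\quad\gamma=\frac{2c}{g^3},
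\ee
where $Q$ is a quadratic polynomial with mixed term $4\lambda_1x_qx_s/g^4$. Let $d_f=x_{f0}-x_f$ and $\epsilon=m_{s0}-m_s$. Then
\be\label{offdiag}
\mathcal H_{qs}=-(k_0+k_1),\qquad
k_0=\frac{\gamma}{2m_{s0}}-\frac{4\lambda_1}{g^4},\qquad k_1=\frac{\gamma\epsilon}{2m_sm_{s0}},
\ee
and $k_0\ge0$ is the first condition in Eq.~(\ref{domain}).

The gradient of $U+\sum_fN_f\Omega_{\rm sea}$ vanishes in the vacuum, and at a state it equals $-N_f\kappa F(x_f)$. We expand it about the state to first order in $d_f$ and keep the exact remainder. The polynomial $Q$ leaves no remainder, so $m^2$, $\lambda_1$, $\lambda_2$ and $\Lambda$ drop out:
\bea
\mathcal H_{qq}d_q+\mathcal H_{qs}d_s&=&2\kappa B_q+h_qr_q-\frac{\gamma\epsilon^2}{2m_s},\nonumber\\
\mathcal H_{qs}d_q+\mathcal H_{ss}d_s&=&\kappa B_s+(h_s+\gamma x_q)\,r_s-k_1d_q .\label{identity}
\eea
Here $B_f=B(x_f,x_{f0})$, and
\be
r_f=\frac{(m_{f0}-m_f)^2(m_{f0}+2m_f)}{4m_f^3m_{f0}}
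\ee
is the remainder of $1/(2\sqrt{x_f})$. Inserting Eq.~(\ref{offdiag}) gives
\bea
\mathcal H_{qq}d_q&=&2\kappa B_q+A_q+k_0d_s,\qquad A_q=h_qr_q+\frac{\gamma\epsilon^2}{2m_{s0}},\nonumber\\
\mathcal H_{ss}d_s&=&\kappa B_s+A_s+k_0d_q,\qquad\ \ A_s=(h_s+\gamma x_q)\,r_s .
\eea
Thus $\mathcal H-\kappa\,\mathrm{diag}(N_fB_f/d_f)$ has positive diagonal elements. It is positive definite if
\be
(A_q+k_0d_s)(A_s+k_0d_q)>(k_0+k_1)^2d_qd_s .
\ee
By the Cauchy--Schwarz inequality the left side is at least $(\sqrt{A_qA_s}+k_0\sqrt{d_qd_s})^2$. It therefore suffices to show $A_qA_s>k_1^2d_qd_s$, which is trivial for $\gamma=0$.

For $\gamma>0$ we use $A_q\ge\epsilon\sqrt{2\gamma h_qr_q/m_{s0}}$ and $m_{s0}(m_{s0}+2m_s)\ge\frac32m_s(m_s+m_{s0})$, and obtain
\be
\left(\frac{A_qA_s}{k_1^2d_qd_s}\right)^2\ge
\frac{9h_q}{8\gamma^3m_{s0}m_{q0}}\;\frac{(h_s+\gamma m_q^2)^2}{m_q^3}\;\frac{m_{q0}+2m_q}{(m_{q0}+m_q)^2}
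\ge\frac{27h_q(h_s+\gamma m_{q0}^2)^2}{32\gamma^3m_{s0}m_{q0}^5}>1 .
\ee
In the second step both $m_q$-dependent fractions decrease with $m_q$. For the first of them this follows from $\gamma m_{q0}^2\le3h_s$, the second condition in Eq.~(\ref{domain}). The last step is the third condition.

We have shown that \emph{under the conditions (\ref{domain}), every state satisfies the matrix inequality}
\be\label{main}
\mathcal H>\kappa\begin{pmatrix}2M(x_q)&0\\0&M(x_s)\end{pmatrix}.
\ee
This holds for all $T$, $\mu$, $\phi$ and $\phi^*$, and in particular at the self-consistent loops of any potential $\mathcal U$. For two flavors, Eq.~(\ref{identity}) reduces to $\mathcal H_{qq}d_q=2\kappa B_q+h_qr_q$, and the conditions (\ref{domain}) are not needed.

\section{$T-\mu$ phase diagram}

\subsection{Sequence of the chiral transitions}

The couplings $m^2$ and $\lambda_1$ cancel in the combination $\partial\Omega/\partial x_s-\frac12\partial\Omega/\partial x_q=0$. In units $m_{q0}=1$ it reads
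\be\label{diff}
(x_s-x_q)\Big[a_0+\frac\kappa2(L_0-L)+\frac{\gamma}{2m_s}\Big]-\frac{h_s}{2m_s}+\frac{h_q}{4m_q}
=\kappa\,[F(x_q)-F(x_s)] .
\ee
Here $L=(x_s\ln x_s-x_q\ln x_q)/(x_s-x_q)$, $L_0$ is its vacuum value, and the constant $a_0$ is fixed by the same equation in the vacuum. At the physical point,
\be
h_q=0.01999,\quad h_s=0.3059,\quad\gamma=0.1166,\quad m_{s0}=1.446,\quad L_0=1.414,\quad a_0=0.0521 .
\ee
Since $h_q\ne2h_s$, Eq.~(\ref{diff}) has no solution with $m_q=m_s$. The two masses cannot cross along a continuous branch, and we consider states with the vacuum ordering $m_q<m_s$.

The right side of Eq.~(\ref{diff}) is then positive, and $\ln x_s\le L\le L_0$. Hence
\be
\frac{h_q}{4m_q}>\frac{h_s}{2m_s}-\frac{\gamma m_s}{2}-x_s\Big[a_0+\frac\kappa2(L_0-\ln x_s)\Big].
\ee
The right side decreases with $m_s$ and equals $0.101$ at $m_s=m_{s0}/2$. It follows that
\be\label{order}
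\sigma_y\le\tfrac12\sigma_{y0}\quad\Longrightarrow\quad\sigma_x<0.05\,\sigma_{x0}.
\ee
The separation of the two chiral transitions seen in Ref.~\cite{Mao} thus holds at every $T$ and $\mu$, for every $m_\sigma$ and every $\mathcal U$. The two condensates can pass their half values together only in a jump that takes $\sigma_x$ below $5\%$. Omitting the sea removes the term $L_0-L$, so Eq.~(\ref{order}) holds in that approximation too.

\subsection{Stability at finite quark mass}

We next show that the sign of $M$ at all masses is controlled by its value at zero mass. We write the eigenvalues of the loop as $e^{\eta\pm i\theta}$ and $e^{-2\eta}$, as for the complex saddle points of Ref.~\cite{Nishimura}:
\be
3\phi=e^{-2\eta}+2e^{\eta}\cos\theta,\qquad3\phi^*=e^{2\eta}+2e^{-\eta}\cos\theta .
\ee
We take $\eta$ real and $0\le\theta\le2\pi/3$. The case $\eta=0$ gives all values $0\le\phi=\phi^*\le1$. From now on we set $T=1$ and $\nu=\mu/T$. The three colors then have the chemical potentials $\mu_c=\nu+\eta\pm i\theta$ and $\nu-2\eta$.

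After three derivatives with respect to $x$, the Matsubara sum for $\Omega_{\rm sea}+\Omega_T$ converges. With $\int d^3p\,(2\pi)^{-3}(p^2+w)^{-3}=w^{-3/2}/(32\pi)$ it gives
\be\label{modes}
G(x)=\frac\pi3\sum_j\re w_j^{-3/2},\qquad w_j=x+(\omega_j+i\nu_j)^2=|w_j|e^{i\alpha_j}.
\ee
For each $n\ge0$ there are two modes with $\omega_j=(2n+1)\pi\pm\theta$ and $\nu_j=\bar\nu\equiv|\nu+\eta|$, and a third with $\omega_j=(2n+1)\pi$ and $\nu_j=|\nu-2\eta|$. The phases obey $0\le\alpha_j\le2\arctan(\nu_j/\omega_j)$. We consider two ranges:
\be\label{ranges}
\mathrm{(A)}\ \ \eta=0,\ \ \nu\le\tfrac54(\pi-\theta);\qquad\quad
\mathrm{(B)}\ \ \bar\nu\le\min(\pi-\theta,\tfrac\pi2),\ \ |\nu-2\eta|\le\tfrac\pi2 .
\ee
In (A) all $\alpha_j<102.7^\circ$, and in (B) all $\alpha_j\le90^\circ$.

Suppose that $G(x)=0$. For any $k$ we then have
\be\label{Gprime}
G'(x)=\frac\pi2\sum_j|w_j|^{-5/2}\Big[k|w_j|\cos\frac{3\alpha_j}2-\cos\frac{5\alpha_j}2\Big].
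\ee
We will choose $k$ so that every bracket is positive.

Since $G=0$, some mode has $\alpha_j>60^\circ$. Any such mode has $\nu_j=\bar\nu$, because in (B) the modes of the third kind have $\alpha_j\le2\arctan\frac12<60^\circ$. It satisfies $\omega_j<\sqrt3\,\bar\nu$ and
\be
x-\bar\nu^2<\frac{2}{\sqrt3}\,\omega_j\bar\nu-\omega_j^2\le\frac{\bar\nu^2}{3}.
\ee
A mode with $\nu_j=\bar\nu$ and $\alpha_j<36^\circ$ must therefore obey $\omega_j^2+\bar\nu^2/3>2\omega_j\bar\nu\cot36^\circ$. As $\omega_j\ge0.8\,\bar\nu$, this forces $\omega_j>2.62\,\bar\nu$, and so $|w_j|=2\omega_j\bar\nu/\sin\alpha_j>8.9\,\bar\nu^2$. In (B) the modes of the third kind have $|w_j|\ge\pi^2\ge4\bar\nu^2$.

We take $1/k=8.9\,\bar\nu^2$ in (A) and $1/k=4\bar\nu^2$ in (B), and distinguish four cases.
\begin{enumerate}
\item For $\alpha_j<36^\circ$ we have $k|w_j|\ge1$ and $\cos\frac32\alpha_j\ge\cos\frac52\alpha_j>0$.
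\item For $36^\circ\le\alpha_j\le60^\circ$ both terms in the bracket are nonnegative.
\item For $60^\circ<\alpha_j\le90^\circ$ both cosines are negative and $\cos\frac52\alpha_j/\cos\frac32\alpha_j\ge1$. Also $|w_j|<4\bar\nu^2$, so $k|w_j|<1$.
\item For $90^\circ<\alpha_j<102.7^\circ$, which occurs only in (A), both cosines are negative and the same ratio exceeds $0.25$. Here $\omega_j<\bar\nu$, so $|w_j|<2.06\,\bar\nu^2$ and $k|w_j|<0.24$.
\end{enumerate}
Every bracket is nonnegative, and those with $\alpha_j>60^\circ$ are positive. Hence $G'>0$ at any zero, and $G$ changes sign at most once, from negative to positive.

By Eq.~(\ref{B}), $\partial_xB=-(x_0-x)G$. As a function of $x$, $B$ therefore either decreases strictly, or first increases and then decreases. For $0<x<x_0$ this gives
\be
B(x,x_0)>\min\{B(0,x_0),\,F(x_0)\},\qquad B(0,x_0)\ge x_0M_0,
\ee
where $M_0=\lim_{x\to0}M(x)$. Thus \emph{in the ranges (\ref{ranges}), $M_0\ge0$ implies $M(x)>0$ for all $x>0$.} By Eq.~(\ref{main}) the chiral Hessian of every state is then positive definite.

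The limit $M_0$ is explicit. The standard small-mass expansion gives $F\to F_0$ and $J+\frac12\ln x\to\ln4\pi+\Psi$, with
\be
F_0=\nu^2+\frac{\pi^2}{3}-\frac{2\theta^2}{3}+2\eta^2,\qquad
\Psi=\frac13\sum_c\re\psi\Big(\frac12+\frac{i\mu_c}{2\pi}\Big),
\ee
where $\psi$ is the digamma function. Since $xe^{2J_c}\to2F_0$ by Eq.~(\ref{M}), we find
\be\label{M0}
M_0=\frac12\ln\frac{F_0}{8\pi^2}-\Psi .
\ee

\subsection{Location of the critical end point}

In this subsection $\phi=\phi^*\in[0,1]$ is held fixed when $\Omega$ is varied. It may be any prescribed smooth function of $T$ and $\mu$. We write $M_0=M_0(\theta,\nu)$ and determine where it is nonnegative.

Let $t=\theta/\pi$, $Y=\nu^2/\pi^2$, $v=(1-2t^2)/3$ and $a_j=\omega_j/\pi$. The partial fraction series of $\psi$ gives
\be\label{W}
\frac{\partial M_0}{\partial\nu^2}=\frac{1-W}{2F_0},\qquad W=\frac43(Y+v)\sum_j\frac{a_j}{(a_j^2+Y)^2}.
\ee
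For $\phi=1$ and $\nu\le\pi$, the three lowest modes give $W\ge4(Y+\frac13)/(1+Y)^2\ge\frac43$. So $M_0(0,\nu)$ decreases from $M_0(0,0)=0.374$, and it has a single zero $\nu_*$ in this interval:
\be\label{nustar}
24\exp\Big[2\,\re\psi\Big(\frac12+\frac{i\nu_*}{2\pi}\Big)\Big]=1+\frac{3\nu_*^2}{\pi^2},\qquad\nu_*\simeq2.944 .
\ee
The value follows from $\re\psi(\frac12+iz)=\psi(\frac12)+\sum_bz^2/[b(b^2+z^2)]$ with $b=\frac12,\frac32,\dots$, which gives $M_0=6\times10^{-4}$ at $\nu=2.94$ and $M_0=-9\times10^{-4}$ at $\nu=2.95$.

For $\phi=0$, that is $\theta=\theta_m\equiv2\pi/3$, we have $D_\pm=1+y_\pm^3$. This is the case $\phi=1$ with $T$ replaced by $T/3$, so the zero lies at $\nu_1=\nu_*/3\simeq0.981$. We now show that no intermediate $\phi$ gives a smaller zero.

First, $M_0$ decreases with $\nu$ for $\nu\le\nu_1$, where $Y<0.1$. For $t\le\frac13$ we keep the modes $a=1,1\pm t$ in Eq.~(\ref{W}). The summand is convex for $a^2\ge Y$, so
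\be
W\ge\frac{4(Y+7/27)}{(1+Y)^2}\ge\frac{28}{27}.
\ee
For $\frac13\le t\le\frac23$ we keep only $a=1-t$. The inequality $\frac43v\ge\frac76a^3$ holds at both ends of this interval, and by concavity throughout. Therefore
\be
\tfrac43(Y+v)\,a-(a^2+Y)^2\ge\tfrac16a^4+Y\big(\tfrac43a-2a^2\big)-Y^2>0 .
\ee
For $a\le\frac12$ the last step uses $\frac43a-2a^2\ge\frac16>Y$. For $\frac12\le a\le\frac23$ it uses $\frac43a-2a^2\ge0$ and $\frac16a^4>Y^2$. Thus $W>1$ in all cases.

Second, we set $\nu=\nu_1$ and vary $\theta$. With the sum running over $\omega=(2n+1)\pi\pm\theta$,
\be
\frac{\partial^2M_0}{\partial\theta^2}\le-\frac{2}{3F_0}+\frac{2\pi}{3}\sum_\omega2\,\re(\omega+i\nu_1)^{-3}.
\ee
Each of the two terms with $n=0$ is at most $2\sin^4(\pi/8)/\nu_1^3<0.046$, which is its maximum over $\omega>0$. The others sum to at most $\sum_{n\ge1}2/\omega^3<0.01$, and $F_0<4.26$. Hence $\partial_\theta^2M_0<0.06$. Since $M_0(0,\nu_1)=0.315$ and $M_0(\theta_m,\nu_1)=0$, we get
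\be
M_0(\theta,\nu_1)\ge(\theta_m-\theta)\Big(\frac{0.31}{\theta_m}-0.03\,\theta\Big)\ge0 .
\ee

All these values of $\nu$ lie in range (A), so every state is a nondegenerate minimum. To count the states, consider the rectangle $\varepsilon\le x_f\le x_{f0}$ with small $\varepsilon$. On the edge $x_f=\varepsilon$ the term $-h_f/(2m_f)$ makes $\partial\Omega/\partial x_f$ negative. On the edge $x_f=x_{f0}$, the vacuum equation and $\mathcal H_{qs}\le0$ give $\partial\Omega/\partial x_f\ge N_f\kappa F>0$. The gradient points outward on the whole boundary, so the indices of its zeros add up to one. Each zero has index $+1$, and there is exactly one.

We conclude that \emph{under the conditions (\ref{domain}) and at fixed Polyakov loop, the state is unique and depends smoothly on $T$ and $\mu$ in the regions}
\be\label{bound}
\frac{\mu_B}{T}\le3\nu_*\simeq8.83\quad(\phi=\phi^*=1),\qquad\quad
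\frac{\mu_B}{T}\le\nu_*\simeq2.944\quad(0\le\phi=\phi^*\le1).
\ee
\emph{These regions contain no first-order transition and no CEP, for either flavor.} For a given loop, Eq.~(\ref{M0}) gives a larger region than the second one. At $\phi=\frac13$, for example, $M_0$ vanishes at $\mu_B/T\simeq5.67$.

Neither constant in Eq.~(\ref{bound}) can be increased. Take $\phi=1$ or $\phi=0$, and $\nu$ slightly above the corresponding bound, so that $M_0<0$. Then $B(0,x_0)<0$ for some $x_0$, and the sign property of $G$ requires $G(0)<0$. Choose $c=\lambda_1=0$ and $h_y=h_x/\sqrt2$. Each flavor then has the potential
\be
V(x)=c_1x+c_2x^2-h_s\sqrt x+\Omega_{\rm sea}(x)+\Omega_T(x),
\ee
where $c_1$ and $c_2$ are free. For a small $x_E>0$, put $h_s=-\frac83\kappa\,G(x_E)\,x_E^{5/2}>0$ and fix $c_1$, $c_2$ by $V'(x_E)=V''(x_E)=0$. At $x_E$ we then have $V'''=0$ and $V''''=-\kappa[G'+5G/(2x_E)]>0$, so this is a CEP.

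It remains to check that these couplings admit a vacuum. By the expansion used in Eq.~(\ref{identity}), the slope of the vacuum potential at $x_0$ is $-\kappa B(x_E,x_0)-h_sr_s$, with $h_sr_s=O(x_E)$. This slope is negative at $x_0=x_E$ and positive for a suitable larger $x_0$. A local minimum lies in between, and the conditions (\ref{domain}) hold there.

\subsection{Back-reaction of the Polyakov loop}\label{sec:loop}

When $\partial\Omega/\partial\phi=\partial\Omega/\partial\phi^*=0$ is imposed as well, a CEP is a point where the Hessian in all four fields becomes singular. This can happen while $\mathcal H$ is still positive. We bound the effect for the potential used in Refs.~\cite{Ratti,Mao},
\be
\frac{\mathcal U}{T^4}=-\frac{b_2}{2}\phi\phi^*-\frac{b_3}{6}(\phi^3+\phi^{*3})+\frac{b_4}{4}(\phi\phi^*)^2,\qquad b_3=0.75,\quad b_4=7.5 .
\ee
The coefficient $b_2$, which contains the deconfinement scale $T_0$, may be any smooth function of $T$ and $\mu$. We consider solutions with $\phi,\phi^*>0$ and
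\be\label{K}
K\equiv2b_4(\phi\phi^*)^2-\tfrac12b_3(\phi^3+\phi^{*3})\ge0 .
\ee
For equal loops this means $\phi\ge0.05$, but we do not assume $\phi=\phi^*$.

The solution is known to be a saddle point \cite{Mintz}. To separate its unstable direction, we vary the loops as $(\phi,\phi^*)\to u\,(e^{-\xi}\phi,e^{\xi}\phi^*)$ around $u=1$, $\xi=0$. The functions $\ln D_\pm$ are convex in $\xi$ and $\mathcal U$ is strictly concave, so $\Omega_{\xi\xi}<0$.

For the $u$ direction we define $P_\pm=1-(1+y_\pm^3)/D_\pm$ and, still with $T=1$,
\be
C(x)=\frac13\int_0^\infty dp\,(P_++P_-),\qquad
S(x)=\frac13\int_0^\infty dp\,p^2\,(P_++P_+^2+P_-+P_-^2).
\ee
We have $\partial_u\ln D_\pm=P_\pm$, $\partial_u^2\ln D_\pm=-P_\pm^2$ and $\mathcal U_{uu}=\mathcal U_u+K$. The equation $\Omega_u=0$ eliminates $\mathcal U_u$, and with it $b_2$:
\be
\Omega_{uu}=K+4\kappa\sum_fN_fS(x_f),\qquad\frac{\partial^2\Omega}{\partial x_f\partial u}=2\kappa N_fC(x_f).
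\ee
By Eq.~(\ref{main}), the second variation in $(x_q,x_s,u)$ is at least
\be
\kappa\sum_fN_f\big[M(x_f)\,\delta x_f^2+4C(x_f)\,\delta x_f\,\delta u+4S(x_f)\,\delta u^2\big],
\ee
with strict inequality unless both $\delta x_f$ vanish. This block of the Hessian is therefore positive definite if $MS\ge C^2$ for both flavors. Its Schur complement is then negative because $\Omega_{\xi\xi}<0$, and the full Hessian is nonsingular.

Hence \emph{under the conditions (\ref{domain}) and (\ref{K}), a CEP of the self-consistent PLSM requires}
\be\label{dynamic}
M(x_f)<\frac{C(x_f)^2}{S(x_f)}\qquad\mbox{for }f=q\mbox{ or }f=s .
\ee
Both sides depend only on $\mu/T$, $m_f/T$, $\phi$ and $\phi^*$.

For $m_f\to0$ and $\phi=\phi^*\le1$ the integrals are elementary once $P_\pm^2$ is dropped from $S$. This gives
\be
\frac{C^2}{S}\le\frac{3\phi\,\theta}{\sin\theta\,(3\nu^2+\pi^2-\theta^2)} .
\ee
At $\mu_B/T=\nu_*$ this bound is $0.24$ for $\phi=1$ and $0.15$ for $\phi=\frac13$, below the respective values $M_0=0.315$ and $0.257$. It vanishes at $\phi=0$, where Eq.~(\ref{bound}) is saturated. This suggests that the second bound in Eq.~(\ref{bound}) survives the back-reaction, but we have not proved it.

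\section{Summary and discussion}

We have compared the mean field equations of the three-flavor PLSM in the medium with those in the vacuum. The comparison gives the curvature bound (\ref{main}), in which no mesonic coupling appears. At fixed Polyakov loop it leads to the optimal exclusion regions (\ref{bound}). These raise the constant of Ref.~\cite{Jakovac} from $1.91$ to $2.944$ in mean field theory, and extend the restriction to physical quark masses, three flavors, a Polyakov background and the whole first-order line. For a self-consistent loop we obtained the necessary condition (\ref{dynamic}) and the separation (\ref{order}) of the two chiral transitions.

The CEP found in Ref.~\cite{Mao} without the loop has $\mu/T=2.34$. This value passes the earlier bound, but once the Dirac sea is included no couplings in the domain (\ref{domain}) can reproduce it. The same is true of the functional QCD estimate \cite{Fu}, which has $\mu_B/T=5.9<8.83$ and is thus out of reach of the model without the loop. The CEP of Ref.~\cite{Mao} with the loop has $\mu_B/T=2.23$, inside the region excluded for every fixed $0\le\phi=\phi^*\le1$.

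The main open point is to turn Eq.~(\ref{dynamic}) into a bound on $\mu_B/T$ alone, since Eq.~(\ref{bound}) is established only for a fixed loop. The anomaly condition in Eq.~(\ref{domain}) is sufficient rather than necessary. It tolerates an increase of $c$ by about $10\%$, so it must be rechecked, and can fail, for three-flavor on-shell parameters, where $c$ is enhanced \cite{Kumari}. For two flavors the bounds hold for on-shell and curvature parameter fixing alike. Meson fluctuations, vector interactions and inhomogeneous condensates have not been considered.

\end{document}
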